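\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Limit cycles on distinct algebraic curves]
{Limit cycles on distinct irreducible curves in quadratic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Llibre that nested limit
cycles of a quadratic system never lie on different irreducible invariant
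algebraic curves. The argument also covers non-nested cycles. Its main
step is one identity attached to a line joining a focus to another zero of
the vector field. The identity shows that the line contains the time
averages of all periodic orbits or of none. It also yields a function
that vanishes on both cycles and is monotone along the orbits between
them, and the maximum of this function gives the contradiction. We use
neither the uniqueness theorem for quadratic systems with an invariant
line nor the theorem on their polynomial inverse integrating factors.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}
\label{sec:introduction}

Let $P,Q\in\R[x,y]$ have degree at most two. We study the system
\begin{equation}\label{eq:system}
 \dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
with vector field $\X=P\partial_x+Q\partial_y$, divergence $D=P_x+Q_y$
and Jacobian matrix $J$. Equilibria do not count as periodic orbits, and
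a \emph{limit cycle} is a periodic orbit that is isolated among periodic
orbits. An algebraic curve $F=0$ is \emph{invariant} when $\X F=KF$ for
some polynomial $K$. This \emph{cofactor} $K$ is then an affine function.

For a curve containing a periodic orbit, it makes no difference whether
irreducibility is taken over $\R$ or over $\C$. Indeed, a complex
irreducible curve with infinitely many real points coincides with its
conjugate, so it has a real equation.

\begin{maintheorem}\label{thm:main}
If two irreducible invariant algebraic curves of system~\eqref{eq:system}
each contain a limit cycle, then the curves coincide. In particular, two
nested limit cycles cannot lie on distinct irreducible invariant
algebraic curves.
\end{maintheorem}

Nothing is assumed about the degrees or singularities of the curves, or
about the multiplicities or adjacency of the cycles.

The statement is known, and our contribution is the proof. The nested
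case is the main theorem of Cao and Llibre~\cite{CL}. The non-nested case
comes from the work of Chavarriga, Garc\'ia and Sorolla~\cite{CGS}; see
\cite[Theorem~5.2]{Sorolla}. The two cases are combined in
\cite[Corollary~1.1]{CL}.

The proof in~\cite{CL} depends on two substantial results about quadratic
systems. One is the theorem of Coll, Ferragut and Llibre~\cite{CFL} that
a polynomial inverse integrating factor rules out limit cycles. The other
is a uniqueness theorem of Zhou and Wang for systems with an invariant
line, which is reached in \cite[Lemma~3.3]{CL} by normalizing the
covariance of an orbit. That proof then separates parallel from
independent cofactor gradients, compares the stabilities of the cycles by
the Poincar\'e--Bendixson theorem, and locates the saddles by convexity.
None of these steps is needed here.

We retain the following framework from~\cite{CL}. Suppose that
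$F_1=0$ and $F_2=0$ are two such curves, with cofactors $K_1,K_2$. The
functions $K_1$, $K_2$ and $S=D-K_1-K_2$ are linearly independent, they
determine the time averages $m_1,m_2$ of the cycles, and their values at
the zeros of $\X$ are restricted by the local invariant branches. We
regard their zero lines as the sides of a triangle with vertices $m_1$,
$m_2$ and $o=\{K_1=K_2=0\}$.

The simplification comes from the line joining an enclosed equilibrium
to \emph{any} other real zero of $\X$. In coordinates where this line is
$x=0$, there is an elementary function $\psi(y)$ such that
\[
 \X\psi=x+\frac{Ax^2}{1+By}.
\]
Averaging this identity forces the enclosed equilibrium to be $o$. Then
$x$ is a combination of the cofactors. For a suitable choice of the
second zero, the same identity makes a function
$|F_1|^a|F_2|^be^{-c\psi}$, with $a,b>0$, monotone along orbits. This is
impossible on the annulus between the cycles.

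Several ingredients have precedents. The coordinates of
Lemma~\ref{lem:line} are those of the classical normal form of
Ye~\cite{Ye}. The computation in that lemma is a variant of those in
\cite[Lemmas~3.3 and~6.1]{CL} and of the two-point criterion
\cite[Theorem~2.4]{CG}; the last two concern the zero line of a single
cofactor. Monotone functions built from invariant curves are developed
by Gasull and Giacomini \cite[Section~2]{GG}, and a maximum argument like
ours treats one subcase in \cite[Proposition~4.2]{CL}.
Lemma~\ref{lem:crossing} is classical~\cite{Coppel}. For
Lemma~\ref{lem:averages} see \cite{GiaGrau} and \cite[Section~5]{GG}. The
integrality step in Proposition~\ref{prop:basis} corresponds to
\cite[Lemma~2.2]{CL}; see also~\cite{GGG}. The homological step there is
the standard reason why a rational inverse integrating factor gives a
Darboux first integral; compare \cite{CGGL} and \cite[Chapter~4]{Dimca}.
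Lemma~\ref{lem:local} is a form of well-known results on separatrices
\cite{Seidenberg,CGG}, and its use at infinity follows
\cite[Lemma~5.6]{Sorolla} and \cite[Lemma~8.1]{CL}. All these statements
are proved below. Apart from basic facts on planar flows and plane
curves, we quote only the Poincar\'e--Dulac normal form and the
Euler--Jacobi formula.

\medskip
\noindent\textit{Organization of the proof.}
Section~\ref{sec:lines} contains the identity above and involves no
algebraic curves. Section~\ref{sec:triangle} constructs the triangle,
and Section~\ref{sec:zeros} places the zeros of $\X$ relative to it.
Section~\ref{sec:completion} identifies the enclosed equilibrium and
gives the maximum argument.

\section{Straight lines and time averages}
\label{sec:lines}

We write $\langle f\rangle$ for the mean of a function $f$ over one
period of a periodic orbit. The \emph{time average} of the orbit is the
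point $m=(\langle x\rangle,\langle y\rangle)$. An affine function $f$
satisfies $\langle f\rangle=f(m)$. Hence every real line through $m$
meets the orbit, as does every real line through a point enclosed by the
orbit.

A \emph{zero} of $\X$ is a point of $\mathbb{CP}^2$ where the
homogenizations of $P$ and $Q$ to degree two both vanish. Thus a zero is
either an equilibrium in $\C^2$ or a direction at infinity in which the
quadratic parts of $P$ and $Q$ both vanish. We call a zero $q$
\emph{degenerate} if it is at infinity or if $\det J(q)=0$. At a point at
infinity, affine functions are evaluated by applying their linear parts
to a fixed representative vector, chosen real if the point is real.

\begin{lemma}[Lines meeting a periodic orbit]\label{lem:crossing}
If a real line meets a periodic orbit, then the normal component of $\X$
takes both signs on the line. Consequently:
\begin{enumerate}
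\item[(a)] no nonreal equilibrium satisfies the equation of such a line;
\item[(b)] an equilibrium that is enclosed by a periodic orbit, or is the
time average of one, has nonreal eigenvalues.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the line to be $y=0$, and write $Q=Q(x,0)+y\,\kappa(x,y)$. If
$Q(x,0)$ does not take both signs, then
$y(t)\exp\bigl(-\int_0^t\kappa\bigr)$ is monotone along the orbit. It
vanishes once in every period, so it vanishes identically. This is
absurd, since a line contains no periodic orbit.

A real polynomial of degree at most two with a nonreal root does not
change sign on $\R$, which proves (a). In (b), suppose there is a real
eigenvector. Put the equilibrium at the origin and the eigenvector on
the line $y=0$. This line meets the orbit, but $Q(x,0)$ is a constant
multiple of $x^2$, a contradiction.
\end{proof}

\begin{lemma}[The line joining two zeros]\label{lem:line}
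Let $e$ be a real equilibrium with nonreal eigenvalues, let $q\ne e$ be
a real zero, and let $L$ be the line joining them. There are real affine
coordinates in which $L=\{x=0\}$ and
\begin{equation}\label{eq:normal}
 \dot y=x(1+Ax+By),\qquad A,B\in\R.
\end{equation}
The function $w=1+By$ vanishes nowhere on any periodic orbit. Put
$\psi=B^{-1}\log|w|$ if $B\ne0$, and $\psi=y$ if $B=0$. Then
\begin{equation}\label{eq:key}
 \X\psi=x+\frac{Ax^2}{w}\qquad\text{where }w\ne0.
\end{equation}
The line $L$ contains the time average of every periodic orbit if $A=0$,
and of no periodic orbit if $A\ne0$.
\end{lemma}
\begin{proof}
Take $e$ as the origin and $L$ as the $y$-axis. Since $e$ and $q$ are
zeros, $\X(0,y)=y(1-\sigma y)V$ for a constant vector $V$ and a real
number $\sigma$, where $\sigma=0$ if $q$ is at infinity. The vector $V$
is the image of $(0,1)$ under $J(e)$, so it is not parallel to $L$.
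Choose the $x$-axis in the direction of $V$. Then $Q(0,y)\equiv0$, and
$Q_x(e)\ne0$ because $J(e)$ is invertible. Rescaling $x$
gives~\eqref{eq:normal}.

If $B\ne0$, then $\X w=ABx^2$ on the line $w=0$. By
Lemma~\ref{lem:crossing}, this line meets no periodic orbit.
Identity~\eqref{eq:key} follows from $\X\psi=\dot y/w$. Its mean over a
periodic orbit gives
\[
 \langle x\rangle=-A\,\langle x^2/w\rangle .
\]
Here $\langle x^2/w\rangle\ne0$, since $w$ has constant sign on the orbit
and the orbit is not contained in $L$. This proves the last assertion.
\end{proof}

\section{The cofactor triangle}
\label{sec:triangle}

From now on we assume that Theorem~\ref{thm:main} fails. Thus there are
nonproportional real polynomials $F_1,F_2$, irreducible over $\C$, with
$\X F_i=K_iF_i$, and limit cycles $\Gamma_i\subset\{F_i=0\}$. Let $m_i$
be the time average of $\Gamma_i$, and put
\[
 S=D-K_1-K_2,\qquad \omega=P\,dy-Q\,dx .
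\]

\begin{lemma}[Cofactor averages]\label{lem:averages}
Let $\{i,j\}=\{1,2\}$. Then $dF_i\ne0$ and $F_j\ne0$ at every point of
$\Gamma_i$, and $K_j(m_i)=S(m_i)=0$.
\end{lemma}
\begin{proof}
Put $F=F_1F_2$. On $F=0$ the Lie derivative of $dF$ is
$\mathcal L_\X dF=(K_1+K_2)\,dF$. Along $\Gamma_i$ this is a linear
homogeneous differential equation for $dF$, so $dF$ vanishes everywhere
or nowhere on $\Gamma_i$. As $F$ is squarefree, the curve $F=0$ has only
finitely many singular points. Hence $dF=F_j\,dF_i$ vanishes nowhere on
$\Gamma_i$. The mean of $\X\log|F_j|=K_j$ gives $K_j(m_i)=0$.

Along $\Gamma_i$ both $\omega$ and $dF$ annihilate $\X$, so
$\omega=h\,dF$ there, with $h$ nowhere zero. Since
$\mathcal L_\X\omega=D\omega$, we obtain $\dot h=Sh$. The mean of
$\dot h/h$ gives $S(m_i)=0$.
\end{proof}

\begin{proposition}[Affine independence]\label{prop:basis}
The functions $K_1,K_2,S$ form a basis of the space of real affine
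functions.
\end{proposition}
\begin{proof}
Suppose that $aK_1+bK_2=0$ with, say, $a\ne0$. Then $F_1|F_2|^{b/a}$ is
a first integral near $\Gamma_1$, with nonzero differential on
$\Gamma_1$. Its nearby level curves are periodic orbits, contrary to
isolation. So $K_1,K_2$ are independent, and it remains to exclude a
relation $D=aK_1+bK_2$ with $a,b\in\R$.

Given such a relation, the form $\eta=|F_1|^{-a}|F_2|^{-b}\omega$ is
closed where $F_1F_2\ne0$. By Lemma~\ref{lem:averages}, a neighborhood of
$\Gamma_1$ on which $F_2\ne0$ is filled by closed curves
$\gamma_s\subset\{F_1=s\}$, $|s|<\varepsilon$, depending analytically
on~$s$. The period
\[
 I=\oint_{\gamma_s}\eta,\qquad 0<s<\varepsilon,
\]
does not depend on $s$. If $I=0$, then $\eta$ has a primitive on the
annulus $0<s<\varepsilon$. This primitive is constant on orbits and
strictly monotone on a short transversal issuing from $\Gamma_1$. The
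return map on that side is then the identity, contrary to isolation.
Therefore $I\ne0$. Now
\[
 Is^a=\oint_{\gamma_s}|F_2|^{-b}\omega ,
\]
and the right-hand side is analytic at $s=0$. So $a$ is an integer. The
same argument at $\Gamma_2$ shows that $b$ is an integer.

Near $\gamma_s$, the form $\eta$ therefore agrees up to sign with
$\omega/(F_1^aF_2^b)$, which is a closed holomorphic form on
$M=\C^2\setminus\{F_1F_2=0\}$. We claim that $\gamma_s$ is homologous to
zero in $M$. Span it by a disk in $\C^2$ which meets $F_1F_2=0$
transversally at smooth points. This shows that $\gamma_s$ is homologous
in $M$ to an integer combination of meridians, that is, small positive
loops around the two curves. An irreducible complex curve remains
connected when finitely many points are removed, so all meridians of
$F_i=0$ have the same class $\mu_i$. Thus
$[\gamma_s]=k_1\mu_1+k_2\mu_2$, where $k_i$ is the winding number of
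$F_i$ along $\gamma_s$. Since $F_i$ is real and nonzero on $\gamma_s$, we
have $k_i=0$. The claim follows, and it gives $I=0$, a contradiction.
\end{proof}

Each of $K_1,K_2,S$ is a nonzero function vanishing at $m_1$ or $m_2$, so
none is constant. Their zero lines form a nondegenerate triangle in the
real projective plane, with vertices
\[
 m_1=\{K_2=S=0\},\qquad m_2=\{K_1=S=0\},\qquad o=\{K_1=K_2=0\}.
\]
The vertex $o$ is allowed to be at infinity. Every side passes through
$m_1$ or $m_2$, and therefore meets a periodic orbit.

\section{Local invariant branches and the zeros of the field}
\label{sec:zeros}

\begin{lemma}[Cofactor values at an equilibrium]\label{lem:local}
Let $q\in\C^2$ be an equilibrium of a polynomial vector field $\Y$, with
eigenvalues $\lambda,\nu$. Let $F$ be a squarefree polynomial with
$\Y F=KF$.
\begin{enumerate}
\item[(a)] We have $K(q)\in\Z\lambda+\Z\nu$.
\item[(b)] Suppose that
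\begin{equation}\label{eq:spectrum}
 k\lambda\ne l\nu\qquad\text{for all positive integers }k,l.
\end{equation}
Then there are formal coordinates $u,v$ at $q$, independent of $F$, such
that $F=Uu^pv^r$ with $U(q)\ne0$ and $p,r\in\{0,1\}$. Moreover,
$K(q)=p\lambda+r\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear part of $\Y$ at $q$ acts on homogeneous polynomials of each
degree, with eigenvalues in $\Z\lambda+\Z\nu$. The lowest homogeneous
term of $F$ at $q$ is an eigenvector with eigenvalue $K(q)$. This
proves~(a).

Under~\eqref{eq:spectrum} we have $\lambda\ne\nu$. The Poincar\'e--Dulac
theorem \cite[Section~4]{IY} gives formal coordinates, diagonalizing the
linear part, in which $\Y u$ contains only monomials $u^kv^l$ with
$k\lambda+l\nu=\lambda$, and $\Y v$ only those with $k\lambda+l\nu=\nu$.
Condition~\eqref{eq:spectrum} excludes $k=0$ in the first case and $l=0$
in the second. Hence $\Y u=\alpha u$ and $\Y v=\beta v$, with
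$\alpha(q)=\lambda$ and $\beta(q)=\nu$.

Write $F=Uu^pv^r$, where neither $u$ nor $v$ divides $U$. Then
$\Y U=\kappa U$ with $\kappa=K-p\alpha-r\beta$. Let $k$ and $l$ be the
orders of $U(u,0)$ and $U(0,v)$. Restricting to the two axes and
comparing lowest terms gives $k\lambda=\kappa(q)=l\nu$. If $U(q)=0$, then
$k,l\ge1$, contrary to~\eqref{eq:spectrum}. So $U(q)\ne0$ and
$\kappa(q)=0$.

Finally, $F$ and its two partial derivatives have finitely many common
zeros. In $\C[[u,v]]$ they therefore generate an ideal containing a power
of the maximal ideal. Such an ideal lies in neither $(u)$ nor $(v)$, so
$p,r\le1$.
\end{proof}

\begin{proposition}[Position of the zeros]\label{prop:zeros}
Every zero $q$ of $\X$ is real. Furthermore:
\begin{enumerate}
\item[(a)] if $q$ is an equilibrium with nonreal eigenvalues, then
$q\in\{m_1,m_2,o\}$;
\item[(b)] if $q$ is degenerate, then $K_1(q)K_2(q)=0$;
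\item[(c)] if $q$ is an equilibrium with $\det J(q)<0$, then
$K_1(q)K_2(q)\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $q\in\C^2$, with eigenvalues $\lambda,\nu$, and suppose
that~\eqref{eq:spectrum} fails. Then $\nu$ is a positive multiple of
$\lambda$, so $K_1(q),K_2(q),S(q)\in\R\lambda$ by
Lemma~\ref{lem:local}(a). By Proposition~\ref{prop:basis}, the values of
$1,x,y$ at $q$ also lie in $\R\lambda$. Hence $\lambda$ is real and
nonzero, $q$ is real, and $\lambda\nu>0$. None of (a)--(c) applies to
such a point.

Suppose next that~\eqref{eq:spectrum} holds. Apply
Lemma~\ref{lem:local}(b) to $F_1$, $F_2$ and $F_1F_2$. Each of $u,v$
divides at most one $F_i$, and $D(q)=\lambda+\nu$. Thus the three numbers
$K_1(q),K_2(q),S(q)$ arise by assigning each of the two eigenvalues to
exactly one of them and adding. At least one of the three receives
nothing, so $q$ lies on a side of the triangle. By
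Lemma~\ref{lem:crossing}(a), $q$ is real, and so are the three numbers.
Nonreal eigenvalues must therefore be assigned together, and then $q$ is
a vertex. In all cases $K_1(q)K_2(q)$ equals $0$ or
$\lambda\nu=\det J(q)$. This proves (a)--(c) for finite zeros.

Now let $q$ be at infinity. After exchanging $x$ and $y$ if necessary,
it lies in the chart $\xi=y/x$, $z=1/x$. Put $n_i=\deg F_i$. The
functions $\tilde P=z^2P$, $\tilde Q=z^2Q$, $\tilde K_i=zK_i$ and
$\tilde F_i=z^{n_i}F_i$ are polynomials in $\xi,z$. The field $\Y=z\X$
satisfies
\[
 \Y\xi=\tilde Q-\xi\tilde P,\qquad \Y z=-z\tilde P,\qquad
 \Y\tilde F_i=(\tilde K_i-n_i\tilde P)\tilde F_i .
\]
Since $z$, $\tilde P$ and $\tilde Q$ vanish at $q$, this point is an
equilibrium of $\Y$ with a zero eigenvalue. Suppose that
$\tilde K_1(q)\tilde K_2(q)\ne0$. Then $\tilde F_1(q)=\tilde F_2(q)=0$,
and the other eigenvalue is nonzero by Lemma~\ref{lem:local}(a).
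So~\eqref{eq:spectrum} holds. But the squarefree invariant polynomial
$z\tilde F_1\tilde F_2$ has order at least three at $q$, contrary to
Lemma~\ref{lem:local}(b). Hence $q$ is the point at infinity of one of
the real lines $K_i=0$. It is real and satisfies~(b).
\end{proof}

\begin{corollary}[Four nondegenerate zeros]\label{cor:count}
If $\X$ has no degenerate zero, then its zeros are not collinear, and one
of them satisfies $\det J<0$.
\end{corollary}
\begin{proof}
Every complex curve has nonreal points, so by
Proposition~\ref{prop:zeros} the zero set of $\X$ contains no curve. The
homogenizations of $P$ and $Q$ thus define conics without a common
component. All their intersections are real, finite and transverse, and
B\'ezout's theorem shows that there are four. A line through all four
would be a common component. The Euler--Jacobi formula states that, for
two conics $P=0$ and $Q=0$ with four distinct finite intersections,
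$\sum_q1/\det J(q)=0$, the sum being taken over these points;
see~\cite{CGM}. Hence some term is negative.
\end{proof}

\section{Completion of the proof}
\label{sec:completion}

\begin{proposition}[The enclosed equilibrium]\label{prop:enclosed}
The vertex $o$ is finite, and it is the only equilibrium enclosed by
$\Gamma_1$ or by $\Gamma_2$. The two cycles are nested, and the closed
annulus $N$ between them contains no equilibrium.
\end{proposition}
\begin{proof}
Let $e$ be an equilibrium enclosed by either cycle. It has nonreal
eigenvalues by Lemma~\ref{lem:crossing}(b), so it is a vertex by
Proposition~\ref{prop:zeros}(a). Suppose that $e=m_1$; the case $e=m_2$
is symmetric. The line joining $e$ to any other zero contains $m_1$, and
hence also $m_2$ by Lemma~\ref{lem:line}. So all zeros lie on the side
$S=0$. By Corollary~\ref{cor:count}, one of them is degenerate, and by
Proposition~\ref{prop:zeros}(b) it is $m_1$ or $m_2$. This contradicts
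Lemma~\ref{lem:crossing}(b). Therefore $e=o$.

Every periodic orbit encloses an equilibrium, so both cycles enclose $o$.
They are disjoint by Lemma~\ref{lem:averages}, and hence nested. An
equilibrium in $N$ would be enclosed by the outer cycle and different
from $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:count}, there is a zero $q$ which is degenerate or
has $\det J(q)<0$. It differs from $o$, whose eigenvalues are nonreal. By
Proposition~\ref{prop:zeros}, $q$ is real and $K_1(q)K_2(q)\le0$. The
line $L$ joining $o$ to $q$ therefore has the equation
\[
 aK_1+bK_2=0,\qquad a=|K_2(q)|,\quad b=|K_1(q)| .
\]
Apply Lemma~\ref{lem:line} with $e=o$. The three vertices are not
collinear, so $L$ does not contain both $m_1$ and $m_2$. Hence $A\ne0$,
and $L$ contains neither of them. In particular, $L$ is neither $K_1=0$
nor $K_2=0$, so $a,b>0$. In the coordinates of that lemma,
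$aK_1+bK_2=cx$ for a constant $c\ne0$.

The set $w=0$ is empty or is a line missing the outer cycle, so $w$ has a
constant nonzero sign on $N$. The function
\[
 G=|F_1|^a|F_2|^be^{-c\psi}
\]
is continuous on $N$, vanishes on both boundary cycles, and is not
identically zero. It thus attains a positive maximum at some point
$z_0\in N$. The orbit of $z_0$ stays in the compact invariant set $N$ and
avoids $F_1F_2=0$. Along it, \eqref{eq:key} gives
\[
 \dot G=-\frac{cA\,x^2}{w}\,G .
\]
So $G$ is monotone on this orbit. Being maximal at $z_0$, it is constant
on one of the two half-orbits from $z_0$. On that half-orbit $x=0$, and
then $\dot y=0$ by~\eqref{eq:normal}. Hence $z_0$ is an equilibrium in
$N$, contrary to Proposition~\ref{prop:enclosed}.
\end{proof}

Like the proof in~\cite{CL}, this argument needs two different curves. It
leaves open how many limit cycles one irreducible curve can contain.

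\begin{thebibliography}{99}

\bibitem{CL}
C.~Cao and J.~Llibre,
\emph{Nested algebraic limit cycles on distinct irreducible curves in
quadratic systems}, arXiv:2611.40184 (2026).

\bibitem{CG}
J.~Chavarriga and I.~A.~Garc\'ia,
\emph{Existence of limit cycles for real quadratic differential systems
with an invariant cubic}, Pacific J. Math. \textbf{223} (2006), 201--218.

\bibitem{CGS}
J.~Chavarriga, I.~A.~Garc\'ia and J.~Sorolla,
\emph{Non-nested configuration of algebraic limit cycles in quadratic
systems}, J. Differential Equations \textbf{225} (2006), 513--527.

\bibitem{CGGL}
J.~Chavarriga, H.~Giacomini, J.~Gin\'e and J.~Llibre,
\emph{Darboux integrability and the inverse integrating factor},
J. Differential Equations \textbf{194} (2003), 116--139.

\bibitem{CGG}
J.~Chavarriga, H.~Giacomini and M.~Grau,
\emph{Necessary conditions for the existence of invariant algebraic
curves for planar polynomial systems}, Bull. Sci. Math. \textbf{129}
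(2005), 99--126.

\bibitem{CGM}
A.~Cima, A.~Gasull and F.~Ma\~nosas,
\emph{Some applications of the Euler--Jacobi formula to differential
equations}, Proc. Amer. Math. Soc. \textbf{118} (1993), 151--163.

\bibitem{CFL}
B.~Coll, A.~Ferragut and J.~Llibre,
\emph{Polynomial inverse integrating factors for quadratic differential
systems}, Nonlinear Anal. \textbf{73} (2010), 881--914.

\bibitem{Coppel}
W.~A.~Coppel, \emph{A survey of quadratic systems},
J. Differential Equations \textbf{2} (1966), 293--304.

\bibitem{Dimca}
A.~Dimca, \emph{Singularities and Topology of Hypersurfaces},
Springer, New York, 1992.

\bibitem{GGG}
I.~A.~Garc\'ia, H.~Giacomini and M.~Grau,
\emph{The inverse integrating factor and the Poincar\'e map},
Trans. Amer. Math. Soc. \textbf{362} (2010), 3591--3612.

\bibitem{GG}
A.~Gasull and H.~Giacomini,
\emph{Number of limit cycles for planar systems with invariant algebraic
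curves}, Qual. Theory Dyn. Syst. \textbf{22} (2023), Paper No.~44.

\bibitem{GiaGrau}
H.~Giacomini and M.~Grau,
\emph{On the stability of limit cycles for planar differential systems},
J. Differential Equations \textbf{213} (2005), 368--388.

\bibitem{IY}
Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on Analytic Differential Equations},
Grad. Stud. Math. 86, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Seidenberg}
A.~Seidenberg,
\emph{Reduction of singularities of the differential equation
$A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

\bibitem{Sorolla}
J.~Sorolla, \emph{On the Algebraic Limit Cycles of Quadratic Systems},
Ph.D. thesis, Universitat Aut\`onoma de Barcelona, 2004.

\bibitem{Ye}
Ye Yanqian et al., \emph{Theory of Limit Cycles},
Transl. Math. Monogr. 66, Amer. Math. Soc., Providence, RI, 1986.

\end{thebibliography}
\end{document}
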